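\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\AS}{\operatorname{AS}_K}
\newcommand{\Supp}{\operatorname{Supp}_K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Admissible restrictions to compact subgroups:\\
an elementary proof of Kobayashi's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a $(\fg,K)$-module of finite length and $K'$ a closed subgroup
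of $K$. A theorem of Kobayashi says that all $K'$-multiplicities in $X$ are
finite exactly when the asymptotic $K$-support of $X$ meets a cone attached
to $K/K'$ only at the origin. We give a short proof of both implications.
It consists of maximizing a matrix coefficient, one Cauchy estimate, and
one Laplace integral. No microlocal analysis, symplectic convexity theorem
or geometric invariant theory is needed.
\end{abstract}

\section{Introduction and Statement of Main Results}

This article concerns the restriction of a representation of a real
reductive Lie group $G$ to a compact subgroup $K'$. A module $X$ is called
\emph{$K'$-admissible} when
\[
  \dim_\C \Hom_{K'}(\tau,X)<\infty
  \quad\text{for every }\tau\in\widehat{K'}.
\]
The property matters for branching laws. If a unitary representation of $G$
is admissible for a maximal compact subgroup of a reductive subgroup $G'$,
then its restriction to $G'$ is a discrete sum with finite multiplicities
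\cite[Thm.~1.2]{K94}.

Kobayashi \cite{K98,K21} characterized $K'$-admissibility by the relative
position of two cones. Our purpose is to prove his theorem by elementary
means.

\subsection{The cones $\AS(X)$ and $C_K(K')$}

Throughout, $G$ is a connected linear reductive Lie group with maximal
compact subgroup $K$. Choose a Cartan subalgebra $\ft$ of $\fk$ and a
dominant chamber $\ft_+^*\subset\sqrt{-1}\,\ft^*$. An invariant inner
product on $\fk$ gives an embedding $\ft^*\subset\fk^*$ and a norm on
$\sqrt{-1}\,\fk^*$. Write $V_\mu$ for the irreducible $K$-module of highest
weight $\mu$.

For a $K$-module $X$, let $\Supp(X)$ be the set of $\mu$ such that $V_\mu$
occurs in $X$. The \emph{asymptotic $K$-support} of Kashiwara and Vergne
\cite{KV} is
\[
  \AS(X):=\Bigl\{\lim_{j\to\infty}\varepsilon_j\mu_j :
  \mu_j\in\Supp(X),\ \varepsilon_j>0,\ \varepsilon_j\to0\Bigr\}.
\]
The second cone depends on a closed subgroup $K'$ of $K$, which may be
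disconnected:
\begin{align*}
  C_K(K')&:=\ft_+^*\cap\sqrt{-1}\Ad^*(K)(\fk')^\perp\\
  &\phantom{:}=\{\xi\in\ft_+^*:(\Ad^*(k)\xi)|_{\fk'}=0
  \text{ for some }k\in K\}.
\end{align*}
Both cones contain $0$, provided that $X\ne0$.

\subsection{The admissibility criterion}

We shall prove the following.

\begin{theorem}[Kobayashi {\cite[Thm.~1.1]{K21}}]\label{thm:main}
For a nonzero $(\fg,K)$-module $X$ of finite length and a closed subgroup
$K'\subset K$, the conditions below are equivalent:
\begin{enumerate}
\item[\rm(i)] $X$ is $K'$-admissible;
\item[\rm(ii)] $\AS(X)\cap C_K(K')=\{0\}$.
\end{enumerate}
\end{theorem}

Beyond highest weight theory for compact groups, we quote one result. It is
Harish-Chandra's admissibility theorem, which also underlies the earlier
proofs; see \cite[Sect.~3.4]{W}.

\begin{fact}\label{fact:HC}
Every $(\fg,K)$-module of finite length is $K$-admissible.
\end{fact}

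We comment on earlier proofs and on the origin of our arguments.

\smallskip\noindent
(1)\enspace Kobayashi proved (ii) $\Rightarrow$ (i) in \cite{K98} by
estimating singularity spectra of hyperfunction characters. Hansen, Hilgert
and Keliny \cite{HHK} later replaced hyperfunctions by distributions. The
converse was announced in \cite{K02}, and the complete equivalence was
proved in \cite{K21}. For a version with wave front sets and noncompact
subgroups, see Kitagawa \cite[Sects.~1 and 6]{Ki}, who refers to
\cite{K98,K21} for the compact case.

\smallskip\noindent
(2)\enspace The proof in \cite{K21} first shows that both cones are finite
unions of rational polyhedral cones, and then compares their lattice
points. It uses Sjamaar's description of momentum sets of affine varieties
\cite{S}, the finite generation of algebras of covariants, and a comparison
of $X$ with the coordinate rings of the components of its associated
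variety \cite[Prop.~3.3]{KO}. We use none of these results. Our argument
treats rational and irrational directions alike, so polyhedrality is
neither needed nor obtained.

\smallskip\noindent
(3)\enspace We keep from \cite{K21} the passage to the graded module of
$X$. The link between highest weights and momentum maps is due to Heckman
\cite{H}, Guillemin--Sternberg \cite{GS}, Mumford \cite{N} and Brion
\cite{B}; see Vergne \cite{V} for algebraic cones. Lemma~\ref{lem:max} is a
form of the classical device, from this circle of ideas, of evaluating the
momentum map where a section has maximal norm. For a $K'$-fixed vector, the
maximization in Proposition~\ref{prop:branch} is also used in \cite{CCYZ}.
Lemma~\ref{lem:laplace} is a known consequence of the Kempf--Ness theorem
\cite{KN}, and our direct proof is a variant of the computation of Franks
and Walter \cite[Sect.~3]{FW}.

\smallskip\noindent
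(4)\enspace The step we have not found in the literature is the Cauchy
estimate in Proposition~\ref{prop:limit}. It produces a point of the
associated variety directly from a sequence of highest weight vectors of
the graded module, whether or not that module is reduced.

\smallskip\noindent
(5)\enspace As in \cite{K21}, the theorem extends to disconnected $K$; see
Remark~\ref{rem:scope}.

\medskip\noindent
\textbf{Notation:}\enspace Each finite-dimensional $K$-module is given an
invariant Hermitian inner product $\ip{\cdot}{\cdot}$, linear in the first
variable, with norm $|\cdot|$. Haar measures have total mass one.

\section{Proof of Main Results}

Sections \ref{sub:max} and \ref{sub:branch} supply what is needed for
(ii) $\Rightarrow$ (i). Sections \ref{sub:graded} and \ref{sub:average} add
what is needed for the converse.

\subsection{Momentum map and maxima of matrix coefficients}\label{sub:max}

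For a unit vector $v$ in a finite-dimensional $K$-module, define
$\Phi(v)\in\sqrt{-1}\,\fk^*$ by
\[
  \Phi(v)(Z):=\ip{Zv}{v}\qquad(Z\in\fk).
\]
Then $\Phi(kv)=\Ad^*(k)\Phi(v)$. If $v$ has weight $\mu$, then
$\Phi(v)=\mu$, because distinct weight spaces are orthogonal.

\begin{lemma}\label{lem:max}
Let $v$ be a $K$-translate of a unit highest weight vector in a
finite-dimensional $K$-module $V$. Suppose that $y\in V$ satisfies
$\ip{y}{v}=1$ and $|\ip{ky}{v}|\le1$ for all $k\in K$. Then
\[
  \Phi(v)(Z)=\ip{Zy}{v}\qquad(Z\in\fk).
\]
\end{lemma}

\begin{proof}
Consider the complex linear form $\ell(Z):=\ip{Z(y-v)}{v}$ on $\fk_\C$.
Its real part vanishes on $\fk$, since
$\operatorname{Re}\ip{e^{sZ}y}{v}$ is maximal at $s=0$ and $\ip{Zv}{v}$ is
purely imaginary.

The line $\C v$ is stable under a Borel subalgebra $\fb$ of $\fk_\C$. Let a
bar denote conjugation with respect to $\fk$. For $Z\in\overline{\fb}$ we
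have $\ell(Z)=-\ip{y-v}{\overline Zv}=0$, as $y-v$ is orthogonal to $v$.
Since $\fk_\C=\fk+\overline{\fb}$, the real part of $\ell$ vanishes on
$\fk_\C$. Hence $\ell=0$.
\end{proof}

\subsection{$K$-types containing a fixed $K'$-type}\label{sub:branch}

We first apply the lemma to a vector of a given $K'$-type.

\begin{proposition}\label{prop:branch}
If $\tau\in\widehat{K'}$ occurs in $V_\mu$, then there is $k\in K$ such
that
\[
  |(\Ad^*(k)\mu)(Z)|\le\|\tau(Z)\|\qquad\text{for all }Z\in\fk',
\]
where $\|\cdot\|$ is the operator norm.
\end{proposition}

\begin{proof}
Let $W\subset V_\mu$ be a copy of $\tau$, and $v_\mu$ a unit highest weight
vector. Choose a unit vector $w\in W$ and a translate $v=kv_\mu$ so that
$|\ip{w}{v}|$ is as large as possible. The maximum is positive because
$Kv_\mu$ spans $V_\mu$. By the equality case of the Cauchy--Schwarz
inequality, the orthogonal projection of $v$ to $W$ is $\ip{v}{w}w$.
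Lemma~\ref{lem:max}, applied to $y=w/\ip{w}{v}$, now gives
\[
  (\Ad^*(k)\mu)(Z)=\Phi(v)(Z)=\frac{\ip{Zw}{v}}{\ip{w}{v}}=\ip{Zw}{w}
  \qquad(Z\in\fk').\qedhere
\]
\end{proof}

\subsection{Highest weights of the graded module}\label{sub:graded}

Let $X$ be a nonzero finitely generated $(\fg,K)$-module, and $F$ a
finite-dimensional $K$-stable generating subspace. Set
\[
  X_n:=U_n(\fg_\C)F,\qquad M_n:=X_n/X_{n-1},\qquad
  M:=\bigoplus_{n\ge0}M_n,
\]
where $U_n(\fg_\C)$ is the standard filtration and $X_{-1}:=0$. Each $M_n$
is finite-dimensional, and $M\simeq X$ as $K$-modules by complete
reducibility.

Write $E$ for $\fg_\C$ regarded only as a $K$-module. Then $M$ is a graded
module over the symmetric algebra $S(E)$, generated by $M_0=F$, and the
multiplication is $K$-equivariant. An element $Z\in\fk$ will always act by
the differential of the $K$-action, so it obeys the Leibniz rule. Since
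$n$-th powers span $S^n(E)$, the vectors $z^nu$ with $z\in E$ and $u\in F$
span $M_n$.

For $x\in E$, let $\chi_x\colon S(E)\to\C$ be the algebra homomorphism with
$\chi_x(w)=\ip{w}{x}$ for $w\in E$. Define
\[
  \mathcal S:=\{x\in E: |x|=1,\ \chi_x(a)=0
  \text{ for all homogeneous $a$ with }aF=0\}.
\]
This set is $K$-stable because $F$ is. (It is the unit sphere of the
associated variety of $X$, but only the definition will be used.)

\begin{proposition}\label{prop:limit}
Suppose that $V_{\mu_j}$ occurs in $M_{n_j}$, where $n_j\to\infty$. Then a
subsequence of $\mu_j/n_j$ converges to $\Phi(x)$ for some
$x\in\mathcal S$.
\end{proposition}

\begin{proof}
We omit the index $j$ for the moment. Let $v\in M_n$ be a unit highest
weight vector of weight $\mu$. Choose unit vectors $z\in E$ and $u\in F$
that maximize $|\ip{z^nu}{v}|$; the maximum is positive. The linear form
$\lambda(m):=\ip{m}{v}/\ip{z^nu}{v}$ on $M_n$ satisfies
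\begin{equation}\label{eq:max}
  \lambda(z^nu)=1,\qquad
  |\lambda(w^nu')|\le|w|^n|u'|\quad(w\in E,\ u'\in F).
\end{equation}

We claim that, for $n\ge d\ge1$ and $|w|\le1$,
\begin{equation}\label{eq:cauchy}
  \lambda(w^dz^{n-d}u)=\ip{w}{z}^d+O(n^{-1/2}),
\end{equation}
with a constant depending only on $d$. Write $w=\ip{w}{z}z+h$, so that
$h\perp z$ and $|h|\le1$. By \eqref{eq:max}, the polynomial
\[
  t\longmapsto\lambda\bigl((z+th)^nu\bigr)
  =\sum_{r=0}^n\binom nr\lambda(h^rz^{n-r}u)\,t^r
\]
has modulus at most $(1+1/n)^{n/2}<2$ on the circle $|t|=n^{-1/2}$.
Cauchy's inequality and $\binom nr\ge(n/r)^r$ give
\[
  |\lambda(h^rz^{n-r}u)|\le2r^rn^{-r/2}\qquad(1\le r\le n).
\]
Expanding $w^d$ by the binomial theorem proves \eqref{eq:cauchy}.

By \eqref{eq:max}, Lemma~\ref{lem:max} applies to $y=z^nu/\ip{z^nu}{v}$.
Thus $\mu(Z)=\lambda(Z(z^nu))$ for $Z\in\fk$. Using \eqref{eq:cauchy} with
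$d=1$ and \eqref{eq:max}, we obtain for each fixed $Z$
\begin{equation}\label{eq:moment}
  \frac{\mu(Z)}n
  =\lambda\bigl((Zz)z^{n-1}u\bigr)+\frac1n\lambda\bigl(z^n(Zu)\bigr)
  =\ip{Zz}{z}+O(n^{-1/2}).
\end{equation}

Now restore $j$, and pass to a subsequence along which $z_j$ converges to a
unit vector $x$. Then $\mu_j/n_j\to\Phi(x)$ by \eqref{eq:moment}. By
\eqref{eq:cauchy},
\[
  \lambda_j\bigl(a\,z_j^{n_j-d}u_j\bigr)\longrightarrow\chi_x(a)
\]
for $a=w^d$, and hence by linearity for every $a\in S^d(E)$. If $aF=0$, the
left-hand side is zero, because $S(E)$ is commutative. Therefore
$x\in\mathcal S$.
\end{proof}

\subsection{Averages over $K'$}\label{sub:average}

We next show that $K'$-admissibility prevents $\Phi|_{\fk'}$ from vanishing
on $\mathcal S$.

\begin{lemma}\label{lem:laplace}
If $x\in E$ is a unit vector with $\Phi(x)|_{\fk'}=0$, then
\[
  \int_{K'}\ip{kx}{x}^d\,dk\ne0\qquad\text{for infinitely many }d.
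\]
\end{lemma}

\begin{proof}
Otherwise $I(t):=\int_{K'}e^{t\ip{kx}{x}}\,dk$ is a polynomial in $t$. We
rule this out by showing that $t^{p/2}e^{-t}I(t)$ has a positive limit as
$t\to+\infty$, where $p:=\dim K'x$.

The quantity $e^{-t}I(t)$ is the mean of $e^{t(\ip{y}{x}-1)}$ over
$y\in K'x$. The integrand has modulus $e^{-t|y-x|^2/2}$, so the complement
of any neighbourhood of $x$ contributes an exponentially small amount. Near
$x$ we use the coordinates $y=e^Zx$, where $Z$ runs over a small ball in a
complement $\fm$ to the stabilizer of $x$ in $\fk'$. The invariant measure
becomes $J(Z)\,dZ$, with $J$ smooth and positive. Since $\ip{Zx}{x}=0$,
\[
  \ip{e^Zx}{x}-1=-\tfrac12|Zx|^2+O(|Z|^3).
\]
The form $|Zx|^2$ is positive definite on $\fm$, so the real part of this
expression is at most $-\frac14|Zx|^2$ if the ball is small enough.
Replacing $Z$ by $Z/\sqrt t$ and using dominated convergence, we get
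\[
  \lim_{t\to+\infty}t^{p/2}e^{-t}I(t)
  =J(0)\int_{\fm}e^{-|Zx|^2/2}\,dZ>0.
\]
(When $p=0$, the right-hand side is the mass of the point $x$.)
\end{proof}

\begin{proposition}\label{prop:nonzero}
If $X$ is $K'$-admissible, then $\Phi(x)|_{\fk'}\ne0$ for every
$x\in\mathcal S$.
\end{proposition}

\begin{proof}
The element $a_d:=\int_{K'}(kx)^d\,dk$ of $S^d(E)$ is $K'$-invariant, so
multiplication by $a_d$ belongs to $\Hom_{K'}(F,M_d)$. By admissibility,
\[
  \bigoplus_d\Hom_{K'}(F,M_d)\simeq\Hom_{K'}(F,X)
\]
is finite-dimensional. For all large $d$ we therefore have $a_dF=0$, whence
\[
  0=\chi_x(a_d)=\int_{K'}\ip{kx}{x}^d\,dk.
\]
Lemma~\ref{lem:laplace} gives the conclusion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

It remains to take limits.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(ii) $\Rightarrow$ (i): Suppose that some $\tau\in\widehat{K'}$ has
infinite multiplicity in $X$. By Fact~\ref{fact:HC}, $\tau$ occurs in
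$V_{\mu_j}$ for a sequence $\mu_j\in\Supp(X)$ with $|\mu_j|\to\infty$.
Proposition~\ref{prop:branch} provides $k_j\in K$ such that
$(\Ad^*(k_j)\mu_j)|_{\fk'}$ stays bounded. After passing to a subsequence,
$k_j\to k$ and $\mu_j/|\mu_j|\to\xi$. Then $\xi$ is a unit vector in
$\AS(X)$, and $(\Ad^*(k)\xi)|_{\fk'}=0$. Thus (ii) fails.

\smallskip
(i) $\Rightarrow$ (ii): Suppose that $0\ne\xi\in\AS(X)\cap C_K(K')$. Choose
$k\in K$ with $(\Ad^*(k)\xi)|_{\fk'}=0$, and $\mu_j\in\Supp(X)$ with
$|\mu_j|\to\infty$ and $\mu_j/|\mu_j|\to\xi/|\xi|$. Being of finite length,
$X$ is finitely generated, so Section~\ref{sub:graded} applies. Each
$V_{\mu_j}$ occurs in some $M_{n_j}$, and $n_j\to\infty$ because every
$M_n$ is finite-dimensional.

By Proposition~\ref{prop:limit}, there is $x\in\mathcal S$ for which
$\Phi(x)$ is a limit point of $\mu_j/n_j$. Hence $\Phi(x)=c\,\xi$ for some
$c\ge0$. Now $kx\in\mathcal S$ and
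\[
  \Phi(kx)|_{\fk'}=c\,(\Ad^*(k)\xi)|_{\fk'}=0.
\]
By Proposition~\ref{prop:nonzero}, (i) fails.
\end{proof}

\begin{remark}\label{rem:scope}
(1)\enspace The proof of (ii) $\Rightarrow$ (i) uses only that $X$ is a
$K$-admissible $K$-module. The proof of (i) $\Rightarrow$ (ii) uses only
that $X$ is a finitely generated $(\fg,K)$-module. The equivalence
therefore holds for every nonzero finitely generated $K$-admissible
$(\fg,K)$-module, even if $\fg$ is not reductive.

\smallskip\noindent
(2)\enspace Suppose that $K$ has finitely many components, and take highest
weights with respect to its identity component $K_0$. A $(\fg,K)$-module of
finite length has finite length over $(\fg,K_0)$, so Fact~\ref{fact:HC}
still applies. In the proof, read $V_\mu$ as any irreducible $K$-module
containing a highest weight vector of weight $\mu$. By Frobenius
reciprocity there are only finitely many such modules for each $\mu$, and
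no other change is required.
\end{remark}

\end{document}
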